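\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\oo}{{\mathfrak o}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\selh}{\hat{\mathfrak{sl}}(2)}
\newcommand{\sel}{\mathfrak{sl}(2)}

\begin{document}

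\title[Completeness of strings]{Bethe Equation near $q=0$,
Baxter's Equation, and Completeness of Strings: $\sel$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the homogeneous periodic $U_q(\selh)$ chain with arbitrary spins.
For every $0<q<1$, the solutions of Baxter's equation with pole-free fused
eigenvalues are exactly as many as the weight multiplicity, and they give
the whole spectrum. Under a positivity condition on the string pattern,
every off-diagonal solution of the string center equation of Kuniba and
Nakanishi, generic or not, lifts to exactly one of them. For spin
$\frac12$ this proves the string hypothesis as $q\to0$ for all eigenstates
of chains of any length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $W_s$ be the irreducible $U_q(\selh)$-module of dimension $s+1$.
We are concerned with the homogeneous periodic chain on a finite tensor
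product $W(\nu)=\bigotimes_{s\ge1}W_s^{\otimes\nu_s}$. Put
\[
\gamma_m=\sum_s\min(m,s)\nu_s,\qquad L=\gamma_1,\qquad S=\sum_s s\nu_s .
\]
To the weight $\lambda=(S-2M)\Lambda_1$ belongs the Bethe equation
\begin{equation}\label{eq:be}
\prod_s(x_iq^s-1)^{\nu_s}\prod_{j=1}^M(x_i-x_jq^2)
=-\prod_s(x_i-q^s)^{\nu_s}\prod_{j=1}^M(x_iq^2-x_j)
\end{equation}
for nonzero $x_1,\dots,x_M$. A solution is {\em admissible\/} if the two
sides are nonzero for every $i$. The completeness problem asks for a class
of solutions that accounts exactly for the spectrum of the transfer matrix
on the weight space $W(\nu)_\lambda$.

Kuniba and Nakanishi \cite{KN} approached the problem from $q=0$. There an
$m$-string with center $z$ is a group of roots behaving as
$zq^{m-1},zq^{m-3},\dots,zq^{1-m}$. A {\em pattern\/} of size $M$ is a
sequence $N=(N_m)_{m\ge1}$ of nonnegative integers with $\sum_m mN_m=M$,
where $N_m$ is the number of $m$-strings. Set
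\[
P_m=\gamma_m-2\sum_k\min(m,k)N_k,\qquad \cP_m=P_m+N_m .
\]
Their string center equation (SCE) for the centers $z_{m\alpha}\in\C^\times$
$(1\le\alpha\le N_m)$ is
\begin{equation}\label{eq:sce}
\begin{gathered}
\prod_{k,\beta}z_{k\beta}^{A_{m\alpha,k\beta}}=(-1)^{\cP_m+1},\\
A_{m\alpha,k\beta}=\delta_{mk}\delta_{\alpha\beta}\cP_m
+2\min(m,k)-\delta_{mk}.
\end{gathered}
\end{equation}
A solution is {\em off-diagonal\/} if $z_{m\alpha}\ne z_{m\beta}$ for
$\alpha\ne\beta$. Solutions are always taken up to permutations of strings
of equal length. With $m,k$ running over the lengths that occur in $N$, let
\[
R(\nu,N)=\det_{m,k}\bigl(\delta_{mk}P_m+2\min(m,k)N_k\bigr)
\prod_m\frac1{N_m}\binom{\cP_m-1}{N_m-1}.
\]

\begin{theorem}[{\cite[Lemma 3.3, Theorems 3.5 and 4.9]{KN}}]\label{th:KN}
\leavevmode\par
(i) If $P_m\ge0$ whenever $N_m>0$, then $\det A>0$ and SCE has exactly
$R(\nu,N)$ off-diagonal solutions.

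(ii) The sum of $R(\nu,N)$ over all patterns of size $M$ is
$\dim W(\nu)_\lambda$.
\end{theorem}

This combinatorial completeness was extended to the other affine algebras
in \cite{KN2,KNT}, in part subject to the Kirillov--Reshetikhin conjecture,
whose untwisted case was then proved in \cite{Na,H}. For spin $\frac12$ the
numbers $R(\nu,N)$ were found again in the periodic box-ball system
\cite{KTT}.

These results count solutions of SCE and not eigenstates. In
\cite{KN,KN2,KNT} only {\em generic\/} solutions of SCE are lifted to the
Bethe equation. For spin $\frac12$ this excludes, for instance, a
$2$-string centered at $1$, or a $1$-string and a $3$-string with a common
center. It is conjectured in \cite[Section 2.7]{KN} that the off-diagonal
string solutions of \eqref{eq:be} are as many as the off-diagonal solutions
of SCE, under a condition such as
\begin{equation}\label{eq:KNcond}
P_m\ge0\ \text{ for all }m,\qquad
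\cP_{m-1}\ge1\ \text{ if }m\ge2\text{ and }N_m\ge1 .
\end{equation}

\subsection{Present work}

We turn {\sc Theorem} \ref{th:KN} into a theorem on the spectrum. Call
$Q(x)=\prod_i(x-x_i)$ a {\em Bethe polynomial\/} if the expressions it
gives for the eigenvalues of all fused transfer matrices have no poles
({\sc Definition} \ref{def:bethe}). For arbitrary $\nu$ and $2M\le S$ we
prove the following ({\sc Theorem} \ref{th:main}).
\begin{enumerate}
\item For every $0<q<1$ there are exactly $\dim W(\nu)_\lambda$ Bethe
polynomials of degree $M$. They give the whole spectrum on
$W(\nu)_\lambda$, which is simple, and they form analytic families in $q$.
\item Suppose that $\cP_m\ge1$ for all $m$ up to the length of the longest
string in $N$. Then exactly $R(\nu,N)$ families have pattern $N$ as
$q\to0$, one for each off-diagonal solution of SCE.
\item If $M<\gamma_1$ and $2M\le\gamma_2$, every family is obtained in this
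way. For spin $\frac12$ this covers all $M\le L/2$.
\end{enumerate}
The hypothesis of (2) follows from \eqref{eq:KNcond}, so (2) proves the
conjecture of \cite{KN} with Bethe polynomials as the solutions. This
change is needed. String solutions in \cite{KN} are admissible by
definition, and in that form the conjecture fails
({\sc Example} \ref{ex:singular}).

The difficulty in (2) is that \eqref{eq:be} degenerates when centers
collide. We replace it by a zigzag of Pl\"ucker relations among the minors
of two solutions of Baxter's equation. This system stays nondegenerate at
$q=0$, and both SCE and the off-diagonal condition come out of it.

Section \ref{sec:poly} introduces Bethe polynomials. Section
\ref{sec:strings} lifts the solutions of SCE. Section \ref{sec:spectrum}
identifies Bethe polynomials with eigenvalues, proves the main theorem, and
gives examples showing its limits. Section \ref{sec:discussion} lists what
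remains open.

We close the introduction with the nearest earlier work. For spin
$\frac12$, Langlands and Saint-Aubin \cite{LS} obtained SCE and asserted
that nongeneric solutions also lift (see \cite[Remark 2.14]{KN}), in an
account which they describe as provisional. Tarasov and Varchenko
\cite{TV} proved completeness for generic twist and well separated
inhomogeneities; see also \cite{RTV,FH} for twisted chains. For XXX chains,
counterparts of (1) are proved in \cite{MTV,T,CLV}, and our passage from
one-dimensional eigenspaces to a simple spectrum follows \cite{MTV}.
For the periodic spin $\frac12$ XXZ chain, Bethe polynomials are the
solutions of the $Q$-system of \cite{BGJN}. There the number $\binom LM$ is
conjectured, the roots being assumed distinct. The recent paper
\cite{JLMT} records the completeness of this $Q$-system as supported by
numerical tests, and announces a proof for the XYZ chain of even length at
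generic anisotropy. In Section \ref{sec:spectrum} we use the linear system
by which Belliard and Slavnov \cite{BS} derive Slavnov's determinant, and a
description of the dual space in the manner of \cite{FS}.

\section{Bethe polynomials}\label{sec:poly}

We assume $1\le M\le S/2$ throughout. Let
$\KK=\bigcup_{\mu\ge1}\C((q^{1/\mu}))$ be the field of Puiseux series. The
ground field $K$ is either $\KK$, or $\C$ with $q\in\C^\times$ not a root
of unity and $q^{1/2}$ fixed. We write $Y^{[j]}(x)=Y(xq^j)$ and
$I_n=\{-n,-n+2,\dots,n\}$. The sign $\equiv$ means congruence modulo $2$,
and $\propto$ means equality up to a factor in $K^\times$.

\subsection{Definition}

Set
\begin{gather*}
a_+=q^M\prod_s(xq^s-1)^{\nu_s},\qquad a_-=q^{-M}\prod_s(x-q^s)^{\nu_s},\\
\Phi=\prod_s\prod_{d\in I_{s-1}}(x-q^d)^{\nu_s}=\prod_{d\in\Z}(x-q^d)^{w_d},
\qquad w_d=\sum_{s>|d|,\ s\not\equiv d}\nu_s .
\end{gather*}
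Then $\Phi^{[1]}/\Phi^{[-1]}=q^{S-2M}a_+/a_-$, and $w_{s-1}-w_{s+1}=\nu_s$
for $s\ge1$. Let $Q\in K[x]$ be monic of degree $M$ with $Q(0)\ne0$. Define
$T\in K(x)$ by Baxter's equation
\begin{equation}\label{eq:TQ}
TQ=a_+Q^{[-2]}+a_-Q^{[2]}.
\end{equation}
Choose $r_j\in K(x)$ $(j\in\Z)$ with
\begin{equation}\label{eq:g}
r_{k+1}-r_{k-1}=g_k:=q^{-k(S-2M)/2}\frac{\Phi^{[k]}}{Q^{[k+1]}Q^{[k-1]}}.
\end{equation}
Since $g_{i+1}/g_{i-1}=a_+^{[i]}Q^{[i-2]}/(a_-^{[i]}Q^{[i+2]})$, both
$X_i=Q^{[i]}$ and $X_i=Q^{[i]}r_i$ solve
\begin{equation}\label{eq:rec}
a_+^{[i]}X_{i-2}-T^{[i]}X_i+a_-^{[i]}X_{i+2}=0
\end{equation}
(cf.\ \cite{PS}). So do the minors
\[
p_{ij}=Q^{[i]}Q^{[j]}(r_i-r_j)\qquad(i\equiv j)
\]
for fixed $j$. They satisfy $p_{k+1,k-1}\propto\Phi^{[k]}$,
$p_{ij}^{[c]}\propto p_{i+c,j+c}$, and
\begin{equation}\label{eq:three}
Q^{[k]}p_{ij}=Q^{[j]}p_{ik}+Q^{[i]}p_{kj}.
\end{equation}

\begin{definition}\label{def:bethe}
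$Q$ is a {\em Bethe polynomial\/} if
\[
T_n=p_{n+1,-n-1}\big/\gcd(\Phi^{[k]}\mid k\in I_n)
\]
is a polynomial for every $n\ge1$.
\end{definition}

Up to normalization, $T_n$ is the usual expression for an eigenvalue of the
transfer matrix with auxiliary space $W_n$ \cite{KR}. We shall not use this
fact. Equation \eqref{eq:rec} gives $p_{2,-2}=Tp_{0,-2}/a_-$, and
$a_+,a_-$ are coprime, so $T_1\propto T$.

\subsection{Local criteria}

Let $\cO\subset K(x)$ be the local ring at $x=1$. For $s\ge-1$ consider the
condition
\begin{equation*}
(C_s)\qquad p_{ij}\in(x-1)^{w_{s+1}}\cO\quad\text{for all }i,j\in I_{s+2}.
\end{equation*}

\begin{lemma}\label{lem:local}
Suppose that $T$ is a polynomial.

(i) $Q$ is a Bethe polynomial if and only if all $(C_s)$ hold.

(ii) $(C_{-1})$ and $(C_0)$ hold. If $s\ge1$ and $(C_{s-2})$ holds, then
$(C_s)$ holds for all pairs $\{i,j\}$ other than $\{s+2,-s-2\}$. It holds
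for that pair too if $\nu_s=0$, or if $Q(q^k)\ne0$ for some $k\in I_s$.
\end{lemma}

\begin{proof}
(i) Solving \eqref{eq:rec} from $p_{jj}=0$ and
$p_{j+2,j}\propto\Phi^{[j+1]}$ shows that all poles of $p_{ij}$, and hence
of $T_n$, lie in $q^\Z$. For $i=c+n+1$ and $j=c-n-1$ we have
\begin{equation}\label{eq:shift}
T_n^{[c]}\propto p_{ij}\big/\gcd(\Phi^{[k]}\mid k\in c+I_n).
\end{equation}
The denominator vanishes at $1$ to order $w_m$, where $m=\max(|i|,|j|)-1$.
As $w_{m+2}\le w_m$, the claim follows.

(ii) The first assertion follows from $p_{k+1,k-1}\propto\Phi^{[k]}$ and
$p_{2,-2}=Tp_{0,-2}/a_-$. For $s\ge1$, both $a_-^{[s]}$ and $a_+^{[-s]}$
vanish at $1$ to order $\nu_s=w_{s-1}-w_{s+1}$. Thus \eqref{eq:rec} with
$i=\pm s$ gives the condition on $p_{\pm(s+2),j}$ for $j\in I_s$. If
$\nu_s=0$, it gives the last pair as well. If $Q(q^k)\ne0$, use
\eqref{eq:three} instead.
\end{proof}

For spin $\frac12$ it is therefore enough that $T_1$ and $T_2$ be
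polynomials, which is the $Q$-system condition of \cite{BGJN}.

\begin{corollary}\label{cor:adm}
An admissible solution of \eqref{eq:be} with distinct $x_i$ gives a Bethe
polynomial.
\end{corollary}

\begin{proof}
By \eqref{eq:be}, $T$ has no poles. By admissibility, no two roots have
ratio $q^2$. Now apply {\sc Lemma} \ref{lem:local} inductively.
\end{proof}

The next criterion is used in Section \ref{sec:spectrum}. Put
\[
\cD Y=a_+Y^{[-2]}-TY+a_-Y^{[2]},\qquad
o_s=\sum_{1\le s'\le s,\ s'\equiv s}\nu_{s'}.
\]

\begin{lemma}\label{lem:det}
Suppose that $T$ is a polynomial. Then $Q$ is a Bethe polynomial if and
only if $(x-1)^{o_s}$ divides
\begin{equation}\label{eq:det}
\det\bigl((\cD Y_i)(xq^j)\bigr)_{0\le i\le s,\ j\in I_s}
\end{equation}
for all $1\le s<M$ and all polynomials $Y_0,\dots,Y_s$ of degree at most
$M$.
\end{lemma}

\begin{proof}
Let $E$ be the $(s+1)\times(s+3)$ matrix of the equations \eqref{eq:rec}
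with $i\in I_s$. Its minor without the columns $s+2,s$ is
$\prod_{i\in I_s}a_+^{[i]}$, which vanishes at $1$ to order $o_s$. The
kernel of $E$ is spanned by $(Q^{[i]})$ and $(Q^{[i]}r_i)$. Hence the minor
without the columns $i,j$ is
\[
\pm\frac{p_{ij}}{p_{s+2,s}}\prod_{k\in I_s}a_+^{[k]}.
\]
So $(C_s)$ says that $(x-1)^{o_s}$ divides all maximal minors of $E$.
The matrix in \eqref{eq:det} is, up to transposition, the product of $E$
and $(Y_i^{[j]})_{j\in I_{s+2},\,i}$. The Cauchy--Binet formula gives the
``only if'' part.

For the converse we prove $(C_s)$ by induction. By {\sc Lemma}
\ref{lem:local}, only the minor with the columns $I_s$ is in question. If
$s\ge M$, then $Q$ cannot vanish at all $q^k$ with $k\in I_s$, and we are
done. If $s<M$, take $Y_i=x^i$. In the Cauchy--Binet expansion, the minor
in question is multiplied by the Vandermonde determinant of the $xq^j$
$(j\in I_s)$, a unit of $\cO$. The sum and all its other terms are
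divisible by $(x-1)^{o_s}$, and so is this minor.
\end{proof}

\section{Strings at $q=0$}\label{sec:strings}

In this section $K=\KK$. The {\em valuation\/} of a nonzero series is its
lowest exponent of $q$.

\subsection{Regular patterns}

Let $N$ be a pattern of size $M$, and let $\ell$ be the largest $m$ with
$N_m>0$.

\begin{definition}\label{def:string}
$Q$ has {\em pattern $N$ and centers $(z_{m\alpha})$\/} if its roots can be
labeled $x_{m\alpha i}$ $(1\le\alpha\le N_m,\ 1\le i\le m)$ so that
$x_{m\alpha i}$ has leading term $z_{m\alpha}q^{m+1-2i}$. The pattern $N$
is {\em regular\/} if $\cP_m\ge1$ for $1\le m\le\ell$.
\end{definition}

The pattern and the centers are determined by $Q$, as one sees by removing
the longest strings first.

\begin{lemma}\label{lem:regular}
(i) A pattern satisfying \eqref{eq:KNcond} is regular.

(ii) If $M<\gamma_1$ and $2M\le\gamma_2$, all patterns of size $M$ are
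regular.

(iii) For regular $N$, SCE has exactly $R(\nu,N)$ off-diagonal solutions.
If it has any, then $\det A\ne0$.
\end{lemma}

\begin{proof}
(i) Otherwise take the largest $m\le\ell$ with $P_m=N_m=0$, so that
$m<\ell$. With $P_0=0$ we have $P_{m-1}-2P_m+P_{m+1}=2N_m-\nu_m\le0$, which
forces $P_{m+1}=0$. By maximality $N_{m+1}\ge1$, contrary to
\eqref{eq:KNcond}.

(ii) In $\cP_m=\gamma_m-\sum_k(2\min(m,k)-\delta_{mk})N_k$, the factor in
front of $N_k$ is at most $k$ if $m=1$. Thus $\cP_1\ge\gamma_1-M$. If
$2\le m\le\ell$, the factor is at most $2k$, and is less than $2k$ for
$k=\ell$. Thus $\cP_m>\gamma_2-2M$.

(iii) In view of {\sc Theorem} \ref{th:KN} (i), we may suppose that
$1\le\cP_m<N_m$ for some $m$. Then $R(\nu,N)=0$. By SCE,
$z_{m\alpha}^{\cP_m}$ is independent of $\alpha$, so the $N_m$ numbers
$z_{m\alpha}$ cannot be distinct.
\end{proof}

Fix a regular pattern $N$ for the rest of the section.

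\subsection{Factorization by valuation}

Fix an even $\mu$ and put
\[
\oo=\C[[q^{1/\mu}]],\qquad \cA=\C[x^{\pm1}][[q^{1/\mu}]],\qquad
\cA'=\cA[q^{-1}].
\]
The ring $\cA$ is a domain. Its units are the series which become nonzero
monomials at $q=0$. If $G\in\oo[x]$ is monic and $G(0)\in\oo^\times$, then
$\cA/G\cA=\oo[x]/G\oo[x]$ by division with remainder. Every nonzero
polynomial over $\oo[q^{-1}]$ is the product of a power of $q^{1/\mu}$, a
unit of $\cA$, and such a $G$, which collects its roots of valuation $0$.
Therefore
\begin{equation}\label{eq:poles}
\parbox{0.8\textwidth}{a rational function over $\oo[q^{-1}]$ lies in
$\cA'$ if and only if it has no pole at a point of valuation $0$.}
\end{equation}

Put $n_d=\sum_{m>|d|,\ m\not\equiv d}N_m$. We consider all monic $Q$ of
degree $M$ over $\oo[q^{-1}]$ having $n_d$ roots of valuation $d$ for each
$d\in\Z$. Nothing is assumed on the leading coefficients of the roots.
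Such a $Q$ is uniquely written as
\begin{equation}\label{eq:fact}
Q(x)=\prod_dq^{dn_d}Q_d(xq^{-d}),
\end{equation}
where $Q_d\in\oo[x]$ is monic of degree $n_d$ and $Q_d(0)\in\oo^\times$.
Note that $Q_d=1$ for $|d|\ge\ell$. We have
\begin{gather*}
Q^{[j]}=q^{\sum_dn_d\min(j,d)}\,U_jQ_j,\\
U_j=\prod_{d<j}Q_d(xq^{j-d})\prod_{d>j}q^{(d-j)n_d}Q_d(xq^{j-d}).
\end{gather*}
Here $U_j$ is a polynomial in $x$, $q$ and the coefficients of the $Q_d$.
It is a unit of $\cA$, since
\begin{equation}\label{eq:U0}
U_j|_{q=0}=\prod_{d<j}Q_d(0)|_{q=0}\prod_{d>j}x^{n_d}.
\end{equation}
The polynomial $\Phi$ has the form \eqref{eq:fact} with $(x-1)^{w_d}$ in
place of $Q_d$. Let $U'_j$ be the corresponding units, and put
$V_k=U'_k/(U_{k+1}U_{k-1})$.

\begin{lemma}\label{lem:theta}
We have $g_k=\theta_kV_k/(Q_{k+1}Q_{k-1})$ with
$\theta_k=q^{\rho_k}(x-1)^{w_k}$, $\rho_k\in\frac12\Z$, and
\[
\theta_{-k}=\theta_k,\qquad
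\varepsilon_m:=\theta_{m-1}/\theta_{m+1}=q^{\cP_m}(x-1)^{\nu_m}
\quad(m\ge1).
\]
\end{lemma}

\begin{proof}
Insert the factorizations into \eqref{eq:g}. Since $n_d$ and $w_d$ are even
functions of $d$, and $2\min(j,d)=j+d-|j-d|$, we find
\[
2\rho_k=\sum_dn_d\bigl(|k+1-d|+|k-1-d|\bigr)-\sum_dw_d|k-d|.
\]
This is an even function of $k$. Moreover,
\[
\rho_{m-1}-\rho_{m+1}=\sum_dw_d\sgn(m-d)-\sum_d\sum_{\pm}n_d\sgn(m\pm1-d).
\]
The right side is $\cP_m$, because
\begin{equation}\label{eq:sgn}
\begin{gathered}
\sum_{d\in I_{k-1}}\sgn(j-d)=\min(j,k)\qquad(j\ge0),\\
\min(m+1,k)+\min(m-1,k)=2\min(m,k)-\delta_{mk}.
\end{gathered}
\end{equation}
This proves the lemma.
\end{proof}

\subsection{Zigzag system}

Consider the following equations for $\sigma_m,\tau_m$ $(1\le m\le\ell)$
and $\pi_m$ $(1\le m\le\ell-2)$, where $\tau_0$ stands for $V_0$:
\begin{alignat}{2}
\sigma_1&=V_1,&&\label{eq:Z0}\\
Q_{m-1}\sigma_m&=Q_{1-m}V_m+\varepsilon_{m-1}Q_{m+1}\tau_{m-2}
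&\quad&(2\le m\le\ell),\label{eq:Z1}\\
Q_{m+1}\pi_m&=Q_{1-m}V_{m+2}+\varepsilon_{m+1}Q_{m+3}\sigma_m
&&(m\le\ell-2),\label{eq:Z2}\\
\pi_m\tau_m&=V_{m+2}V_{-m}+\sigma_{m+2}\sigma_m
&&(m\le\ell-2),\label{eq:Z3}\\
Q_{1-m}\tau_m&=V_{-m}+\sigma_m&&(m=\ell-1,\ell).\label{eq:Z4}
\end{alignat}
Here $m\ge1$ in every line. We call this the {\em zigzag system}. As $N$ is
regular, all the $\varepsilon$'s in it vanish at $q=0$.

We first solve it at $q=0$, counting the $Q_d$ among the unknowns. To
obtain the tangent space at the same time, let $\DD$ be either $\C$ or
$\C[\eta]/(\eta^2)$. By a {\em solution over $\DD$} we mean a solution at
$q=0$ in which $Q_d\in\DD[x]$ is monic of degree $n_d$,
$Q_d(0)\in\DD^\times$, and $\sigma_m,\tau_m,\pi_m\in\DD[x^{\pm1}]$.

\begin{proposition}\label{pr:q0}
The solutions over $\DD$ correspond bijectively to the families of monic
$\chi_m\in\DD[x]$ $(1\le m\le\ell)$ of degree $N_m$ such that
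$Z_m=(-1)^{N_m}\chi_m(0)$ is invertible and $\chi_m$ divides
\[
H_m=1+(-x)^{\cP_m}\prod_kZ_k^{2\min(m,k)-\delta_{mk}}.
\]
The correspondence is
\begin{equation}\label{eq:chi}
\begin{gathered}
Q_d=\prod_{m>|d|,\ m\not\equiv d}\chi_m,\\
\sigma_m=V_m,\qquad\pi_m=\chi_mV_{m+2},\qquad\tau_m=V_mH_m/\chi_m .
\end{gathered}
\end{equation}
For $\DD=\C$, these families are exactly
$\chi_m=\prod_\alpha(x-z_{m\alpha})$ with $(z_{m\alpha})$ an off-diagonal
solution of SCE.
\end{proposition}

\begin{proof}
For monic polynomials with invertible constant terms, divisibility is the
same in $\DD[x]$ and in $\DD[x^{\pm1}]$. By \eqref{eq:Z1}, $Q_{m-1}$
divides $Q_{1-m}$. Their degrees agree, so they are equal and
$\sigma_m=V_m$. By \eqref{eq:Z2}, $\chi_m=Q_{m-1}/Q_{m+1}$ is a polynomial
and $\pi_m=\chi_mV_{m+2}$. For $m\ge\ell-1$ put $\chi_m=Q_{m-1}$. Both
\eqref{eq:Z3} and \eqref{eq:Z4} now become $\chi_m\tau_m=V_m+V_{-m}$.

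The factor $\chi_k$ occurs in $Q_d$ for $d\in I_{k-1}$. So \eqref{eq:U0}
and \eqref{eq:sgn} give, for $j\ge0$,
\[
U_j/U_{-j}=\prod_k\bigl(Z_k(-x)^{-N_k}\bigr)^{\min(j,k)},\qquad
U'_j/U'_{-j}=(-x)^{-\gamma_j}.
\]
It follows that $V_m+V_{-m}=V_mH_m$. All steps are reversible.

Over $\C$, the roots of $H_m$ are simple because $\cP_m\ge1$. Thus $\chi_m$
divides $H_m$ if and only if its roots are distinct and
$H_m(z_{m\alpha})=0$. The last equation is \eqref{eq:sce}.
\end{proof}

\begin{proposition}\label{pr:zigzag}
The polynomial \eqref{eq:fact} is a Bethe polynomial if and only if the
zigzag system has a solution $\sigma_m,\tau_m,\pi_m\in\cA$. This solution
is unique.
\end{proposition}

\begin{proof}
Put $v_j=(Q_jr_j,Q_j)$ and $\br{i,j}=\det(v_i,v_j)=Q_iQ_j(r_i-r_j)$. Then
$\br{k+1,k-1}=\theta_kV_k$. All poles of $T_n$ are nonzero and have integer
valuation. By \eqref{eq:shift} and \eqref{eq:poles}, $Q$ is a Bethe
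polynomial if and only if
\begin{equation}\label{eq:crit}
\br{i,j}\in\theta_m\cA'\qquad\text{for all }m\ge0,\ i,j\in I_{m+1}.
\end{equation}

{\em Step 1. In the fraction field of $\cA$ the system has the unique
solution}
\begin{equation}\label{eq:sol}
\begin{gathered}
\sigma_m=\br{m+1,1-m}/\theta_m,\qquad
\tau_m=\br{m+1,-m-1}/\theta_m,\\
\pi_m=\br{m+3,1-m}/\theta_{m+2}.
\end{gathered}
\end{equation}
These formulas give $\sigma_1=V_1$ and $\tau_0=V_0$. The equations
\eqref{eq:Z1}, \eqref{eq:Z2}, \eqref{eq:Z4} are the identity
$Q_k\br{i,j}=Q_j\br{i,k}+Q_i\br{k,j}$ for $(i,k,j)$ equal to
\[
(m+1,m-1,1-m),\quad(m+3,m+1,1-m),\quad(m+1,1-m,-m-1).
\]
Equation \eqref{eq:Z3} is the Pl\"ucker relation for
$v_{m+3},v_{m+1},v_{1-m},v_{-m-1}$.

Uniqueness follows by induction on $m$. First \eqref{eq:Z0} or
\eqref{eq:Z1} fixes $\sigma_m$. If $m\ge\ell-1$, then \eqref{eq:Z4} fixes
$\tau_m$. Otherwise \eqref{eq:Z2} fixes $\pi_m$, and we eliminate
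$\sigma_{m+2}$ from \eqref{eq:Z3} by \eqref{eq:Z1}. The result is a linear
equation for $\tau_m$ with the nonzero coefficient
$Q_{1-m}V_{m+2}/Q_{m+1}$.

{\em Step 2. Necessity.} If \eqref{eq:crit} holds, the functions
\eqref{eq:sol} lie in $\cA'$. By regularity, $\theta_k/\theta_m\in\cA$ for
$k\in I_m$ and $m\le\ell$. So by {\sc Lemma} \ref{lem:theta}, their
products with $\prod_dQ_d$ lie in $\cA$. Since $\prod_dQ_d$ is nonzero at
$q=0$, the functions themselves lie in $\cA$.

{\em Step 3. Sufficiency.} Suppose that the functions \eqref{eq:sol} lie in
$\cA$. Each $\sigma_m$ is then a unit, by {\sc Proposition} \ref{pr:q0}.
Let $\Gamma_m=\cA'v_{m+1}+\cA'v_{m-1}$. Any basis of $\Gamma_m$ has
determinant $\theta_m$ up to a unit. By Cramer's rule, a vector lies in
$\Gamma_m$ if and only if its determinants with the two vectors of a basis
lie in $\theta_m\cA'$.

We claim that for $1\le m\le\ell$, the module $\Gamma_m$ contains $v_j$ for
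all $j\in I_{m+1}$ and has the basis $v_{m+1},v_{1-m}$. We argue by
induction, and first show that $\Gamma_{m-2}\subset\Gamma_m$ if $m\ge2$.
The module $\Gamma_{m-2}$ has the basis $v_{m-1},v'$, where $v'=v_{-1}$ for
$m=2$ and $v'=v_{3-m}$ for $m\ge3$. Accordingly $\det(v_{m+1},v')$ is
$\theta_2\sigma_2$ or $\theta_m\pi_{m-2}$, while
$\det(v_{m-1},v')\in\theta_{m-2}\cA'\subset\theta_m\cA'$. So
$v'\in\Gamma_m$, which gives the inclusion.

Hence $v_j\in\Gamma_m$ for $j\in I_{m-1}$; for $m=1$ this holds by
definition. As $\sigma_m$ is a unit, $v_{m+1},v_{1-m}$ is a basis. The
determinants of this basis with $v_{-m-1}$ are $\theta_m\tau_m$ and
$\theta_mV_{-m}$, so $v_{-m-1}\in\Gamma_m$. This proves the claim, and with
it \eqref{eq:crit} for $m\le\ell$, the case $m=0$ being trivial.

For $m>\ell$ we have $Q_{\pm(m-1)}=Q_{\pm(m+1)}=1$, so that
\[
v_{\pm(m+1)}=v_{\pm(m-1)}\pm(\theta_mV_{\pm m},0).
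\]
Modulo $\theta_m\cA'$, a bracket with indices in $I_{m+1}$ therefore equals
one with indices in $I_{m-1}$. Thus \eqref{eq:crit} follows by induction.
\end{proof}

\subsection{Lifting all off-diagonal solutions}

\begin{theorem}\label{th:lift}
Let $N$ be regular. Taking centers is a bijection from the Bethe
polynomials over $\KK$ of pattern $N$ onto the off-diagonal solutions of
SCE. There are exactly $R(\nu,N)$ such polynomials, and their coefficients
lie in $\C((q))$.
\end{theorem}

\begin{proof}
A Bethe polynomial of pattern $N$ has the form \eqref{eq:fact} for some
$\mu$. By {\sc Propositions} \ref{pr:zigzag} and \ref{pr:q0}, its centers
form an off-diagonal solution of SCE.

Conversely, fix an off-diagonal solution, and let $X_0$ be the solution
\eqref{eq:chi} of the zigzag system over $\C$. We must show that $X_0$
extends uniquely to a solution in power series of $q^{1/\mu}$. Let $n$ be
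the number of the unknowns $\sigma_m,\pi_m,\tau_m$, which is also the
number of equations. The linearization at $X_0$ and $q=0$ is a $\C$-linear
map
\[
J:\ \C^M\oplus\C[x^{\pm1}]^n\longrightarrow\C[x^{\pm1}]^n,
\]
where $\C^M$ holds the variations of the $Q_d$. We show that $J$ is
bijective.

An element of $\ker J$ is a solution over $\C[\eta]/(\eta^2)$ reducing to
$X_0$. Its polynomials $\chi_m$ have simple roots modulo $\eta$, so
\[
\chi_m=\prod_\alpha\bigl(x-z_{m\alpha}(1+\eta\xi_{m\alpha})\bigr),\qquad
\xi_{m\alpha}\in\C .
\]
The vanishing of $H_m$ at these roots reads $A\xi=0$. By {\sc Lemma}
\ref{lem:regular} (iii), $\xi=0$. Thus $J$ is injective.

Order the unknowns as $\sigma,\pi,\tau$. Then the restriction of $J$ to
$\C[x^{\pm1}]^n$ is a triangular matrix over $\C[x^{\pm1}]$. Up to units,
its diagonal entries are $1$ for $\sigma_1$, $Q_{m-1}$ for $\sigma_m$
$(m\ge2)$, $Q_{m+1}$ for $\pi_m$, and $\chi_m$ for $\tau_m$. Since
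$n_{m+1}+N_m=n_{m-1}$, its cokernel has dimension
\[
\sum_{m\ge2}n_{m-1}+\sum_{m\ge1}(n_{m+1}+N_m)
=\sum_{d\ge1}n_d+\sum_{d\ge0}n_d=M .
\]
As $J$ is injective, $\C^M$ injects into this cokernel and so fills it.
Thus $J$ is surjective.

Write the unknowns as $X_0+\sum_{k\ge1}X_kq^{k/\mu}$. The coefficient of
$q^{k/\mu}$ in the system expresses $JX_k$ in terms of $X_0,\dots,X_{k-1}$.
Hence there is exactly one solution. Only integer powers of $q$ occur in
the system, and therefore in the solution. By {\sc Proposition}
\ref{pr:zigzag} it defines a Bethe polynomial, which by \eqref{eq:chi} has
the given pattern and centers. Since $\mu$ was any even number, this
polynomial is unique over $\KK$. The count is {\sc Lemma}
\ref{lem:regular} (iii).
\end{proof}

\section{Bethe polynomials and weight multiplicity}\label{sec:spectrum}

\subsection{Transfer matrix}

We return to the general field $K$. Write
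$W(\nu)=W_{s_1}\otimes\cdots\otimes W_{s_L}$, with highest weight vector
$\Omega=\Omega_1\otimes\cdots\otimes\Omega_L$. Let $e,f,h$ be the usual
generators of $U_q(\sel)$, with $[e,f]=(q^h-q^{-h})/(q-q^{-1})$. On the
$l$th factor put
\[
\cL_l(x)=q^{s_l/2}
\begin{pmatrix}xq^{h/2}-q^{-h/2}&(q-q^{-1})f\\
(q-q^{-1})xe&xq^{-h/2}-q^{h/2}\end{pmatrix}.
\]
Let $t(x)$ be the trace and $B(x)$ the upper right entry of
$\cL_1(x/\zeta_1)\cdots\cL_L(x/\zeta_L)$. We take all $\zeta_l=1$, except in
\eqref{eq:wave} and in the proof of {\sc Lemma} \ref{lem:wheel}. The degree
of $B(x)$ is less than $L$. The substitution $h\mapsto-h$,
$e\leftrightarrow f$ conjugates all $\cL_l(x)$ by the same numerical
matrix. So the spectra for the weights $\pm\lambda$ agree, and nothing is
lost by assuming $2M\le S$.

We use three standard facts of the algebraic Bethe ansatz \cite{KBI,TV},
written in our variables. First, $[t(x),t(y)]=[B(x),B(y)]=0$. Second, for
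variables $x_0,\dots,x_M$ put $\psi_i=\prod_{j\ne i}B(x_j)\Omega$ and
$Y_i(x)=\prod_{j\ne i}(x-x_j)$. Then
\begin{equation}\label{eq:action}
t(x_0)\psi_0=\sum_{i=0}^M\frac{x_0}{x_i}\,
\frac{(a_+Y_0^{[-2]}+a_-Y_0^{[2]})(x_i)}{Y_i(x_i)}\,\psi_i .
\end{equation}
Third, $B(x_1)\cdots B(x_n)\Omega$ is the sum, over all maps
$c:\{1,\dots,n\}\to\{1,\dots,L\}$, of the vectors
$\bigotimes_l\bigl(q^{s_l/2}(q-q^{-1})f\bigr)^{|c^{-1}(l)|}\Omega_l$ with
the coefficients
\begin{equation}\label{eq:wave}
\prod_{i}\Bigl(\prod_{l<c(i)}\Bigl(\frac{x_iq^{s_l}}{\zeta_l}-1\Bigr)
\prod_{l>c(i)}\Bigl(\frac{x_i}{\zeta_l}-q^{s_l}\Bigr)\Bigr)
\prod_{c(i)<c(j)}\frac{x_jq^{-1}-x_iq}{x_j-x_i}.
\end{equation}

\subsection{Dual of the weight space}

\begin{lemma}\label{lem:wheel}
For $s\ge1$, the vector $\prod_{j\in I_s}B(xq^j)\Omega$ is divisible by
$(x-1)^{o_s}$.
\end{lemma}

\begin{proof}
Keep the $\zeta_l$ as variables. In \eqref{eq:wave} take $n=s_l+1$ and
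$x_i=\zeta_lq^{-s_l+2i-2}$. A nonzero coefficient requires $c(1)\le l$,
$c(n)\ge l$, and $c(i+1)\le c(i)$ for all $i$. Then $c$ is constantly $l$,
and $f^{s_l+1}\Omega_l=0$. Hence the vector in the lemma vanishes at
$x=\zeta_l$ whenever $s_l\le s$ and $s_l\equiv s$. It is divisible by the
product of these $o_s$ factors $x-\zeta_l$. Now set all $\zeta_l=1$.
\end{proof}

\begin{proposition}\label{pr:dual}
The map $\varphi\mapsto F=\varphi(B(x_1)\cdots B(x_M)\Omega)$ is an
isomorphism from $W(\nu)_\lambda^*$ onto the space of symmetric polynomials
$F$, of degree less than $L$ in each variable, such that
\begin{equation}\label{eq:wheel}
(x-1)^{o_s}\ \text{ divides }\
F(xq^{-s},xq^{-s+2},\dots,xq^s,x_{s+2},\dots,x_M)
\end{equation}
for $1\le s<M$.
\end{proposition}

\begin{proof}
Let $\cS=K[y_0,\dots,y_{L-1}]$ and $y(x)=\sum_iy_ix^i$. The ring $\cS$ acts
on $W(\nu)$ by $y(x)\mapsto B(x)$. Let $y_{s,k}$ be the coefficient of
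$(x-1)^k$ in $\prod_{j\in I_s}y(xq^j)$, a form of degree $s+1$. Consider
the ideals
\[
\mathfrak a_0=(y_{s,k}\mid s\ge1,\ o_{s-2}\le k<o_s)\ \subset\
\mathfrak a=(y_{s,k}\mid s\ge1,\ k<o_s),
\]
where $o_{-1}=o_0=0$. By {\sc Lemma} \ref{lem:wheel}, $\mathfrak a$
annihilates $\Omega$.

The ideal $\mathfrak a_0$ has $L$ generators, of degrees $s_l+1$. At a
common zero of them, induction on $s$ shows that $\prod_{j\in I_s}y(xq^j)$
vanishes at $1$ to order at least $o_s$. Taking two consecutive large
values of $s$, we find that $y(x)$ has at least $L$ zeros in $q^\Z$,
counted with multiplicity. So $y=0$. Thus $\cS/\mathfrak a_0$ is a graded
complete intersection of dimension $\prod_l(s_l+1)=\dim W(\nu)$ over $K$.
Its socle is its one-dimensional component of degree $\sum_ls_l=S$, and
every nonzero ideal contains the socle \cite[Chapter 21]{E}.

Up to a nonzero scalar, $y_{L-1}$ acts as
\[
\sum_lq^{h/2}\otimes\cdots\otimes q^{h/2}\otimes f\otimes
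q^{-h/2}\otimes\cdots\otimes q^{-h/2},
\]
which is the action of $f$ on the tensor product. Since $\Omega$ has
highest weight $S\Lambda_1$ and $q$ is not a root of unity,
$y_{L-1}^S\Omega\ne0$. So the annihilator of $\Omega$ in
$\cS/\mathfrak a_0$ does not contain the socle, and is zero. It follows
that $\mathfrak a=\mathfrak a_0$ and $\cS/\mathfrak a\cong W(\nu)$, the
degree $M$ part corresponding to $W(\nu)_\lambda$.

Linear forms on the degree $M$ part of $\cS$ correspond, by evaluation on
$y(x_1)\cdots y(x_M)$, to symmetric polynomials of degree less than $L$ in
each variable. Vanishing on $\mathfrak a$ is the condition
\eqref{eq:wheel}.
\end{proof}

\subsection{Eigenvalues}

An {\em eigenvalue\/} on $W(\nu)_\lambda$ is a polynomial $T(x)$ such that
$t(x)\psi=T(x)\psi$ for some $\psi\ne0$ in $W(\nu)_\lambda$ independent of
$x$. Since the $t(x)$ commute, the dual space has the same eigenvalues.

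\begin{theorem}\label{th:spec}
Let $K=\KK$, or let $q\in\C^\times$ be any number that is not a root of
unity. The map $Q\mapsto T$ defined by \eqref{eq:TQ} is a bijection from
the Bethe polynomials of degree $M$ onto the eigenvalues on
$W(\nu)_\lambda$. Each eigenspace in $W(\nu)_\lambda^*$ has dimension one.
\end{theorem}

\begin{proof}
A polynomial $T$ coming from \eqref{eq:TQ} has the form
\begin{equation}\label{eq:ends}
T=(q^M+q^{S-M})\bigl(x^L+(-1)^L\bigr)+\sum_{0<i<L}t_ix^i .
\end{equation}
So does an eigenvalue, because the coefficient of $x$ in $\cL_l(x)$ is
lower triangular and the constant term is upper triangular. Fix any $T$ of
this form and define $\cD$ with it. The coefficients of $x^{n+L}$ and $x^n$
in $\cD x^n$ are
\[
(q^{S-M}-q^{2n-M})(q^{2M-2n}-1),\qquad
(-1)^L(q^{2n}-1)(q^{S-M}-q^{M-2n}).
\]
For $0\le n\le M\le S/2$, the first vanishes exactly when $n=M$, and the
second exactly when $n=0$. Therefore
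\[
\cU=\{x^{-1}\cD Y\mid Y\in K[x],\ \deg Y\le M\}
\]
consists of polynomials of degree at most $L+M-2$. Moreover, a nonzero $Y$
with $\deg Y\le M$ and $\cD Y=0$ has degree exactly $M$, and $Y(0)\ne0$.
So $T$ comes from at most one $Q$. We have $\dim\cU=M$ if it does, and
$\dim\cU=M+1$ if it does not.

For $\varphi\in W(\nu)_\lambda^*$, regard the skew-symmetric polynomial
$\omega=F\prod_{i<j}(x_i-x_j)$ as an element of $\bigwedge^MK[x]$. By
{\sc Proposition} \ref{pr:dual} and \eqref{eq:action}, the relation
$\varphi\circ t(x)=T(x)\varphi$ is equivalent to
\begin{equation}\label{eq:BS}
\sum_{i=0}^M\frac{(\cD Y)(x_i)}{x_iY_i(x_i)}\,\varphi(\psi_i)=0
\end{equation}
for $Y=Y_0$. Permuting the variables gives \eqref{eq:BS} for
$Y_1,\dots,Y_M$ as well; this is the system of \cite{BS}. The $Y_k$ form a
basis of the polynomials of degree at most $M$ over $K(x_0,\dots,x_M)$. So
the relation is equivalent to \eqref{eq:BS} for all $Y\in K[x]$ of degree
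at most $M$. After multiplication by $\prod_{0\le i<j\le M}(x_i-x_j)$, this
becomes
\[
u\wedge\omega=0\qquad\text{for all }u\in\cU .
\]
For $\omega\ne0$, it holds if and only if $\dim\cU=M$ and
$\omega\propto\det(u_i(x_j))$ for a basis $u_1,\dots,u_M$ of $\cU$.

Hence the eigenspace has dimension at most one. It is nonzero if and only
if $T$ comes from some $Q$ and the polynomial
\[
F=\det(u_i(x_j))\Big/\prod_{i<j}(x_i-x_j)
\]
lies in the space of {\sc Proposition} \ref{pr:dual}. This $F$ is symmetric
and has degree less than $L$ in each variable. To test \eqref{eq:wheel},
note that the specialized denominator is prime to $x-1$, and expand the
numerator along the $s+1$ specialized columns. The complementary minors are
linearly independent polynomials in $x_{s+2},\dots,x_M$. So
\eqref{eq:wheel} holds if and only if $(x-1)^{o_s}$ divides all maximal
minors of $(u_i(xq^j))_{1\le i\le M,\,j\in I_s}$. By {\sc Lemma}
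\ref{lem:det}, this holds for all $1\le s<M$ exactly when $Q$ is a Bethe
polynomial.
\end{proof}

\begin{corollary}\label{cor:count}
Let $q>0$, $q\ne1$. For spin $\frac12$, allow also $|q|=1$ with $q$ not a
root of unity. Then the spectrum on $W(\nu)_\lambda$ is simple, and there
are exactly $\dim W(\nu)_\lambda$ Bethe polynomials of degree $M$.
\end{corollary}

\begin{proof}
In both cases each factor has an inner product with $e^\dagger=f$ and
$h^\dagger=h$. Take the adjoint of each entry of $\cL_l(x)$. For $q>0$ the
result is the conjugate of $-\bar x\cL_l(1/\bar x)$ by
$\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, so
$t(x)^\dagger=(-\bar x)^Lt(1/\bar x)$. In the second case it is the
conjugate of $q^{-1}\cL_l(\bar x)$ by
$\bigl(\begin{smallmatrix}0&1\\-\bar x&0\end{smallmatrix}\bigr)$, so
$t(x)^\dagger=q^{-L}t(\bar x)$. Thus the $t(x)$ are commuting normal
operators, and are simultaneously diagonalizable. Apply {\sc Theorem}
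\ref{th:spec}.
\end{proof}

\subsection{Completeness}

We say that a family of polynomials depending on $0<q<1$ has pattern $N$
and centers $(z_{m\alpha})$ if its roots are
$q^{m+1-2i}(z_{m\alpha}+o(1))$ as $q\to0$, with $z_{m\alpha}\ne0$ and the
indices as in {\sc Definition} \ref{def:string}.

\begin{theorem}[Completeness]\label{th:main}
Let $\nu$ be arbitrary, $1\le M\le S/2$, and $\lambda=(S-2M)\Lambda_1$.

(i) The Bethe polynomials of degree $M$ form exactly $\dim W(\nu)_\lambda$
families, analytic on $0<q<1$. At every such $q$ they give, through
\eqref{eq:TQ}, pairwise distinct eigenvalues which exhaust the spectrum on
$W(\nu)_\lambda$.

(ii) For each regular pattern $N$ of size $M$, and in particular under
\eqref{eq:KNcond}, exactly $R(\nu,N)$ families have pattern $N$. Their
centers run once through the off-diagonal solutions of SCE, and their
coefficients are meromorphic at $q=0$.

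(iii) If $M<\gamma_1$ and $2M\le\gamma_2$, every family occurs in (ii).
This applies to all $\lambda\ge0$ for spin $\frac12$, to all $\lambda>0$ if
$\nu_s=0$ for $s\ge3$, and to every $\nu$ if $2M\le L$.
\end{theorem}

\begin{proof}
(i) By {\sc Corollary} \ref{cor:count}, only analyticity remains. Given
$q_0\in(0,1)$, choose $x$ so that the single operator $t(x)$ has simple
spectrum on $W(\nu)_\lambda$ at $q_0$. Its eigenprojections are holomorphic
near $q_0$, hence so are the eigenvalues $T$. Each $Q$ is the unique monic
solution of degree $M$ of the linear equation \eqref{eq:TQ}, so it is
holomorphic too. The local families never meet, and they continue along the
interval.

(ii) By (i), the characteristic polynomial of $t(x)$ on $W(\nu)_\lambda$
has nonzero discriminant as a function of $x$ and $q$. So there are
$\dim W(\nu)_\lambda$ eigenvalues over $\KK$, and by {\sc Theorem}
\ref{th:spec} as many Bethe polynomials. The coefficients of the
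eigenvalues are algebraic over $\C(q)$, and by \eqref{eq:TQ} so are the
coefficients and the roots of the Bethe polynomials. All these Puiseux
series therefore converge. For small $q>0$, the factorization of the
characteristic polynomial and \eqref{eq:TQ} remain valid for their sums.
Thus the Bethe polynomials over $\KK$ are the expansions of the families in
(i). Now apply {\sc Theorem} \ref{th:lift} and {\sc Lemma}
\ref{lem:regular} (i).

(iii) All patterns are regular by {\sc Lemma} \ref{lem:regular} (ii). So
(ii) supplies $\sum_NR(\nu,N)$ distinct families, and by {\sc Theorem}
\ref{th:KN} (ii) these are all. The listed cases follow from
$L\le\gamma_2\le2L$, and from $\gamma_2=S$ when $\nu_s=0$ for $s\ge3$.
\end{proof}

The sum in {\sc Theorem} \ref{th:KN} (ii) can contain negative terms. The
terms not covered by {\sc Theorem} \ref{th:main} (ii) now have a meaning as
a whole.

\begin{corollary}
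The sum of $R(\nu,N)$ over the irregular patterns of size $M$ is
nonnegative. It is the number of families which have no regular pattern.
\end{corollary}

\subsection{Examples}

If $Q(1/x)=x^{-M}Q(x)$, then \eqref{eq:g} gives
$g_{-k}(x)=(-1)^Sx^{S-2M}g_k(1/x)$. So for even $S$, simple poles of $g_k$
and $g_{-k}$ at $x=1$ cancel in the sum. We use this in the first two
examples, whose solutions are of a known type \cite{NW,AV}.

\begin{example}\label{ex:singular}
Let $\nu_s=L\delta_{s1}$ with $L\ge4$ even, and let $N$ consist of one
$2$-string. Then \eqref{eq:KNcond} holds and SCE is $z^L=1$. Take
$Q=(x-q)(x-q^{-1})$. It divides both terms on the right of \eqref{eq:TQ}.
By {\sc Lemma} \ref{lem:local}, it is a Bethe polynomial if
$g_2+g_0+g_{-2}$ is regular at $1$. This holds, since $g_0$ is regular and
$g_{\pm2}$ have simple poles. So the unique lift of $z=1$ is inadmissible.
By {\sc Corollary} \ref{cor:adm} and {\sc Theorem} \ref{th:lift}, there are
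at most $L-1$ admissible off-diagonal string solutions of this pattern,
whereas SCE has $L$ solutions. The conjecture of \cite{KN} thus fails if
admissibility is required.
\end{example}

\begin{example}\label{ex:double}
Let $\nu_s=L\delta_{s2}$ with $L\ge4$ even, and take
$Q=(x-1)^2(x-q^2)(x-q^{-2})$. Here $T(x)=G(x)+x^LG(1/x)$, where
$G=a_+Q^{[-2]}/Q$ has only a simple pole at $1$ and grows like $x^L$. So
$T$ is a polynomial. At $x=1$, the functions $g_{\pm1}$ are regular and
$g_{\pm3}$ have simple poles, so $(C_2)$ holds. Thus $Q$ is a Bethe
polynomial of the regular pattern $N_1=N_3=1$. The lift of an off-diagonal
solution of SCE can therefore have a repeated root.
\end{example}

\begin{example}\label{ex:fail}
Let $W(\nu)=W_2\otimes W_2$ and $M=2$, so that $M=\gamma_1$ and
$2M=\gamma_2$. For $Q=x^2+bx+1$, direct substitution shows that $T$ is a
polynomial when
\[
b=1\pm\sqrt{2q^{-2}+5+2q^2}.
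\]
By {\sc Lemma} \ref{lem:local}, these are two of the three Bethe
polynomials. Their roots behave as $\mp\sqrt2\,q^{-1}$ and $\mp q/\sqrt2$,
so they are not strings. Hence $M<\gamma_1$ cannot be relaxed to
$M\le\gamma_1$ in {\sc Theorem} \ref{th:main} (iii). Also, the pattern with
one $2$-string has $P_m=0$ for all $m$ and $R(\nu,N)=4>3$. Hence regularity
cannot be replaced by $P_m\ge0$ in (ii).
\end{example}

\section{Discussion}\label{sec:discussion}

For a regular pattern, $R(\nu,N)$ is a number of eigenstates of the
homogeneous periodic chain. The off-diagonal condition, which is imposed on
SCE in \cite{KN}, follows from the divisibility of $H_m$ by $\chi_m$. For
spin $\frac12$, the patterns and centers label all eigenstates of a given
weight throughout $0<q<1$. The labels are carried by analytic continuation;
we assert the string form of the roots only as $q\to0$ with $\nu$ fixed.

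Three questions are left open. First, for higher spins outside the range of
{\sc Theorem} \ref{th:main} (iii), we count the families without a regular
pattern but do not describe their roots. By {\sc Example} \ref{ex:fail},
strings do not suffice for this. Second, we do not prove that the roots are
distinct for spin $\frac12$ and generic $q$, as is assumed in \cite{BGJN}.
For spin $1$ this is false by {\sc Example} \ref{ex:double}. Third, we have
treated only $\sel$. It would be interesting to find zigzag systems which
lift the nongeneric solutions of the equations in \cite{KN2,KNT}.

\end{document}
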